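\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{Dihedral weights and classical actions of quantum permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42, 46L67}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\Delta}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}

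\begin{document}

\begin{abstract}
We give a short proof of the theorem of Freslon, Taipe and Wang classifying the actions of the quantum permutation group $S_{N}^{+}$, $N\geqslant 4$, on compact Hausdorff spaces. It rests on a grading by the infinite dihedral group, and needs only the spectral decomposition of an action and the fusion rules of $S_{N}^{+}$. The same argument shows that $O_{N}^{+}$ has no non-trivial classical action for $N\geqslant 3$.
\end{abstract}

\maketitle

\section{Introduction}

The quantum permutation group $S_{N}^{+}$ was constructed by S.Z. Wang in \cite{wang98} as the universal compact quantum group, in the sense of S.L. Woronowicz \cite{woronowicz}, acting on $N$ points. It is not a group as soon as $N\geqslant 4$, so that a classical space may have non-classical symmetries. D. Goswami proved that this does not happen for smooth actions on compact connected manifolds \cite{goswami}. On the other hand, H. Huang \cite{huang13} made $S_{N}^{+}$ act faithfully on connected compact spaces, by gluing $N$ copies of a space along a closed subset and letting the quantum group permute the copies. A. Freslon, F. Taipe and S. Wang then proved in \cite[Thm 4.8]{ftw23} that every action of $S_{N}^{+}$ on a compact Hausdorff space arises in that way.

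Their proof, which is the only one we know of, starts with ergodic actions. Products of spectral subspaces are controlled through the duality of \cite{pr} and computations with non-crossing partitions begun in \cite{ftw21}, and the finite actions which remain are sorted out using the classification of subgroups of small index of $S_{N}$. Arbitrary actions are then reached through the orbit theory of \cite{huang16} and a fundamental domain obtained from Zorn's lemma, with a separate argument for $N = 6$.

In this paper we prove the same result (Theorem~\ref{thm:main}) without any of these tools, for all actions and all $N\geqslant 4$ at once. An action of $S_{N}^{+}$ on $X$ grades a dense subalgebra of $C(X)$ by the infinite dihedral group, and we call the degrees \emph{weights}. Because functions commute, multiplying them never creates a new reflection as a weight. Because they are not nilpotent, a single non-trivial translation among the weights produces arbitrarily long ones. But the fusion rules show that a representation of $S_{N}^{+}$ with a long weight also has a long reflection as a weight. This rules out all irreducible representations except the first two. The same grading then gives a quadratic relation from which the $N$ pieces of $X$ can be read off. The classification of ergodic actions comes last, as a corollary.

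Several ingredients are borrowed. The dihedral quotient of $C(S_{N}^{+})$ comes from the argument with two projections by which Wang showed that $S_{4}^{+}$ is infinite, and is an instance of J. Bichon's description of the group duals inside $S_{N}^{+}$ \cite{bichon}. The use of such subgroups as substitutes for maximal tori is developed in \cite{bp}. The observation that homogeneous functions with non-zero product have commuting weights goes back to F. Boca \cite{boca}. It was applied to group dual subgroups of quantum isometry groups by T. Banica, J. Bhowmick and K. De Commer \cite[Prop 3.1]{bbdc}, whose argument is the closest to ours. They work with eigenfunctions on a connected manifold, whose products never vanish. No such property is available here, and our contribution is to replace it by the comparison of reflections and translations described above. Finally, the two milestones of the proof, a bound on the spectrum and a fundamental domain, also appear in \cite[Sec 4]{ftw23}, but no result of \cite{ftw21} or \cite{ftw23} is used.

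The paper is organized as follows. Section~\ref{sec:preliminaries} states the standard results on which we rely. We bound the spectrum of a classical action in Section~\ref{sec:spectrum} and deduce the classification in Section~\ref{sec:general}. Section~\ref{sec:further} applies the method to the free orthogonal quantum group.

\section{Preliminaries}\label{sec:preliminaries}

This section fixes the notations. Proofs can be found in \cite{nt} for quantum groups and in \cite{dc} for actions.

\subsection{Compact quantum groups}

Let $\G = (C(\G), \D)$ be a compact quantum group. A \emph{representation} of $\G$ is an invertible matrix $v\in M_{d}(C(\G))$ such that $\D(v_{ij}) = \sum_{k}v_{ik}\otimes v_{kj}$. The coefficients of all representations span a dense Hopf $*$-algebra $\O(\G)$. Through the formula $e_{j}\mapsto \sum_{i}e_{i}\otimes v_{ij}$, representations are the same thing as finite-dimensional right $\O(\G)$-comodules, and each of them is a direct sum of irreducible ones \cite{woronowicz}. The \emph{character} $\chi_{v} = \sum_{i}v_{ii}$ depends only on the equivalence class of $v$. It is additive on direct sums and multiplicative on tensor products.

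\subsection{Actions}

\begin{de}
An \emph{action} of $\G$ on a unital C*-algebra $B$ is a unital $*$-homomorphism $\alpha : B\to B\otimes C(\G)$ such that $(\alpha\otimes\id)\circ\alpha = (\id\otimes\D)\circ\alpha$ and $(1\otimes C(\G))\alpha(B)$ spans a dense subspace of $B\otimes C(\G)$. It is \emph{ergodic} if only the scalars satisfy $\alpha(b) = b\otimes 1$. An action on a compact Hausdorff space $X$ is an action on $C(X)$.
\end{de}

For a representation $v$ of dimension $d$, a linear map $T : \C^{d}\to B$ is \emph{equivariant} if $\alpha(Te_{j}) = \sum_{i}Te_{i}\otimes v_{ij}$ for all $j$. The images of these maps span the \emph{spectral subspace} $B_{v}$. The \emph{spectrum} of $\alpha$ is the set of classes of irreducible representations $v$ with $B_{v}\neq\{0\}$. The following is \cite[Thm 1.5]{podles}, see also \cite{dc}.

\begin{thm}[Podle\'s]\label{thm:podles}
The sum $\B$ of the spectral subspaces is a dense $*$-subalgebra of $B$, and $\alpha$ turns it into a right $\O(\G)$-comodule algebra.
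\end{thm}

\subsection{Quantum permutation groups}

The algebra $C(S_{N}^{+})$ is the universal unital C*-algebra generated by the entries of an $N\times N$ matrix of projections $\rho = (p_{ij})$ whose rows and columns sum to $1$. Its coproduct is the one making $\rho$ a representation \cite{wang98}. The \emph{standard action} on $N$ points is $\alpha_{N}(e_{j}) = \sum_{i}e_{i}\otimes p_{ij}$. All we need to know about representations is the following result of \cite{banica99}.

\begin{thm}[Banica]\label{thm:fusion}
Let $N\geqslant 4$. Up to equivalence, the irreducible representations of $S_{N}^{+}$ form a sequence $(\rho_{n})_{n\geqslant 0}$, where $\rho_{0}$ is trivial, $\rho\cong\rho_{0}\oplus\rho_{1}$ and
\begin{equation*}
\rho_{1}\otimes\rho_{n}\cong\rho_{n-1}\oplus\rho_{n}\oplus\rho_{n+1} \qquad (n\geqslant 1).
\end{equation*}
\end{thm}

\section{Quantum permutations: the spectrum}\label{sec:spectrum}

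In this section and the next one, $N\geqslant 4$ and $\alpha$ is an arbitrary action of $S_{N}^{+}$ on a compact Hausdorff space $X$. We denote by $\B\subset C(X)$ the subalgebra of Theorem~\ref{thm:podles}. Our first goal is to show that only $\rho_{0}$ and $\rho_{1}$ occur in it.

\subsection{Dihedral weights}

Let $\Gamma = \langle s, t\mid s^{2} = t^{2} = 1\rangle$ be the infinite dihedral group. Each of its elements is a unique alternating word in $s$ and $t$, and so has a \emph{length}. The elements of even length are the \emph{translations} $(st)^{k}$, $k\in\Z$, of length $2|k|$. Those of odd length are the \emph{reflections}. The centralizer of a reflection $r$ is $\{1, r\}$, because $r$ inverts every translation and every other reflection is the product of $r$ with a non-trivial translation.

By universality, there is a $*$-homomorphism $\pi : C(S_{N}^{+})\to C^{*}(\Gamma)$ sending $\rho$ to the block diagonal matrix
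\begin{equation}\label{eq:pi}
\frac{1}{2}\begin{pmatrix} 1+s & 1-s \\ 1-s & 1+s\end{pmatrix}\oplus\frac{1}{2}\begin{pmatrix} 1+t & 1-t \\ 1-t & 1+t\end{pmatrix}\oplus I_{N-4}.
\end{equation}
In the basis $e_{1}+e_{2}, e_{1}-e_{2}, e_{3}+e_{4}, e_{3}-e_{4}, e_{5}, \dots, e_{N}$, this matrix is $\diag(1, s, 1, t, 1, \dots, 1)$. Thus $\pi$ restricts to a morphism of Hopf algebras $\O(S_{N}^{+})\to\C[\Gamma]$. A comodule over a group algebra is just a graded vector space, so any $\O(S_{N}^{+})$-comodule $(M, \delta)$ splits as
\begin{equation*}
M = \bigoplus_{\gamma\in\Gamma}M^{\gamma}, \qquad M^{\gamma} = \{f\in M\mid (\id\otimes\pi)\delta(f) = f\otimes\gamma\}.
\end{equation*}
The elements of $M^{\gamma}$ are said to have \emph{weight} $\gamma$, and $\gamma$ is a \emph{weight of $M$} if $M^{\gamma}\neq\{0\}$. The weights of a direct sum are those of its summands. If $M$ is finite-dimensional with character $\chi$, then computing in a homogeneous basis gives $\pi(\chi) = \sum_{\gamma}\dim(M^{\gamma})\gamma$.

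\begin{lem}\label{lem:weights}
Let $n\geqslant 1$. The weights of $\rho_{n}$ have length at most $n$, and every element of $\Gamma$ of length $n$ or $n-1$ is a weight of $\rho_{n}$.
\end{lem}

\begin{proof}
Set $x_{n} = \pi(\chi_{\rho_{n}})$ and let $w_{n}\in\C[\Gamma]$ be the sum of the elements of length $n$, so that $w_{0} = 1$ and $w_{1} = s+t$. By \eqref{eq:pi} and Theorem~\ref{thm:fusion},
\begin{equation*}
x_{0} = 1, \qquad x_{1} = w_{1} + N-3, \qquad x_{n+1} = (w_{1} + N-4)x_{n} - x_{n-1}.
\end{equation*}
Since $w_{1}w_{n}$ is the sum of $w_{n+1}$ and of terms of length $n-1$, induction gives
\begin{equation*}
x_{n} = w_{n} + \bigl(1 + n(N-4)\bigr)w_{n-1} + (\text{terms of length at most } n-2).
\end{equation*}
The coefficient of $w_{n-1}$ is positive because $N\geqslant 4$.
\end{proof}

\subsection{Weights of products}

We now apply this to $\B$. As $\alpha$ and $\pi$ are multiplicative, we have $\B^{\gamma}\B^{\gamma'}\subset\B^{\gamma\gamma'}$. If $f\in\B^{\gamma}$ and $g\in\B^{\gamma'}$, the function $fg = gf$ therefore has both weights $\gamma\gamma'$ and $\gamma'\gamma$, so that
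\begin{equation}\label{eq:commute}
fg\neq 0 \quad\Longrightarrow\quad \gamma\gamma' = \gamma'\gamma.
\end{equation}
For a finite-dimensional subcomodule $M\subset\B$, let $M^{(n)}$ be the span of the products of $n$ elements of $M$. This is again a finite-dimensional subcomodule.

\begin{lem}\label{lem:reflections}
A reflection which is a weight of $M^{(n)}$ is a weight of $M$.
\end{lem}

\begin{proof}
Let $r$ be such a reflection. Since $M^{(n)}$ is spanned by products of homogeneous elements of $M$, there are $f_{i}\in M^{\gamma_{i}}$ with $f_{1}\cdots f_{n}\neq 0$ and $\gamma_{1}\cdots\gamma_{n} = r$. By \eqref{eq:commute}, the $\gamma_{i}$ commute with one another, hence with $r$. They therefore lie in $\{1, r\}$, and at least one of them is $r$.
\end{proof}

\begin{prop}\label{prop:spectrum}
The spectrum of $\alpha$ is contained in $\{\rho_{0}, \rho_{1}\}$.
\end{prop}

\begin{proof}
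Assume that $\B$ has a subcomodule $M\cong\rho_{n}$ with $n\geqslant 2$. One of $n$ and $n-1$ is even and positive, so by Lemma~\ref{lem:weights} there is a non-zero $f\in M$ of weight $(st)^{k}$ for some $k\geqslant 1$. The function $f^{n}\in M^{(n)}$ is non-zero, and its weight $(st)^{kn}$ has length at least $2n$. By the first assertion of Lemma~\ref{lem:weights}, $M^{(n)}$ then has an irreducible summand $\rho_{m}$ with $m\geqslant 2n$. One of $m$ and $m-1$ is odd, so by the second assertion some reflection of length at least $2n-1$ is a weight of $M^{(n)}$. By Lemma~\ref{lem:reflections}, it is a weight of $M$. This is impossible, since $2n-1 > n$.
\end{proof}

\section{Quantum permutations: the classification}\label{sec:general}

With the spectrum known, $X$ can be described by coordinates which transform like the standard ones. We will use them to cut $X$ into $N$ pieces.

\subsection{Coordinates}

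Let $\F$ be the set of tuples $f = (f_{1}, \dots, f_{N})$ of elements of $\B$ such that
\begin{equation*}
\alpha(f_{j}) = \sum_{i=1}^{N}f_{i}\otimes p_{ij} \qquad (1\leqslant j\leqslant N).
\end{equation*}
Since $\rho\cong\rho_{0}\oplus\rho_{1}$, any copy of $\rho_{0}$ or $\rho_{1}$ in $\B$ is the image of a map $T : \C^{N}\to\B$ which is equivariant for $\rho$, and then $(Te_{1}, \dots, Te_{N})\in\F$. By Proposition~\ref{prop:spectrum}, the entries of the elements of $\F$ therefore span $\B$. In particular, they separate the points of $X$.

A permutation $\sigma\in S_{N}$ defines a character $\mathrm{ev}_{\sigma} : p_{ij}\mapsto\delta_{i, \sigma(j)}$ of $C(S_{N}^{+})$. The unital $*$-endomorphism $(\id\otimes\mathrm{ev}_{\sigma})\circ\alpha$ of $C(X)$ comes from a continuous map $x\mapsto x\cdot\sigma$, which satisfies
\begin{equation}\label{eq:permute}
f_{j}(x\cdot\sigma) = f_{\sigma(j)}(x) \qquad (f\in\F).
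\end{equation}
As the functions $f_{j}$ separate points, this is a right action of $S_{N}$ on $X$.

\begin{lem}\label{lem:quadratic}
If $f, g\in\F$ and $a, b, c, d$ are distinct indices, then $(f_{a} - f_{b})(g_{c} - g_{d}) = 0$.
\end{lem}

\begin{proof}
By \eqref{eq:pi}, $f_{1} - f_{2}$ has weight $s$ and $g_{3} - g_{4}$ has weight $t$, so their product vanishes by \eqref{eq:commute}. Evaluate it at $x\cdot\sigma$, where $x\in X$ and $\sigma$ sends $1, 2, 3, 4$ to $a, b, c, d$.
\end{proof}

\subsection{The fundamental domain}

For $1\leqslant m\leqslant N$, consider the closed sets
\begin{align*}
Y_{m} & = \{x\in X\mid f_{i}(x) = f_{j}(x)\text{ for all } f\in\F \text{ and all } i, j\neq m\}, \\
Z & = \{x\in X\mid f_{1}(x) = \dots = f_{N}(x)\text{ for all } f\in\F\}.
\end{align*}
Let $\tau_{m}$ be the transposition $(1\,m)$, with $\tau_{1} = \id$. By \eqref{eq:permute}, $\tau_{m}$ maps $Y_{1}$ bijectively onto $Y_{m}$ and fixes every point of $Z$.

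\begin{lem}\label{lem:cover}
The sets $Y_{1}, \dots, Y_{N}$ cover $X$, and $Y_{m}\cap Y_{m'} = Z$ for $m\neq m'$.
\end{lem}

\begin{proof}
The second assertion holds because some index differs from both $m$ and $m'$. For the first one, let $x\in X\setminus Z$, and choose $f\in\F$ and $a, b$ with $f_{a}(x)\neq f_{b}(x)$. Take $c\notin\{a, b\}$. Exchanging $a$ and $b$ if necessary, we also have $f_{a}(x)\neq f_{c}(x)$. By Lemma~\ref{lem:quadratic}, for every $g\in\F$ the map $i\mapsto g_{i}(x)$ is constant on the complement of $\{a, b\}$ and on the complement of $\{a, c\}$. These two sets meet because $N\geqslant 4$, and their union is the complement of $\{a\}$. Thus $x\in Y_{a}$.
\end{proof}

\subsection{Classification of classical actions}

Let us recall the construction of \cite{huang13}. Given a compact Hausdorff space $Y$ and a closed, possibly empty, subset $Z\subset Y$, set $\xi = e_{1} + \dots + e_{N}$ and
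\begin{equation*}
A_{Y, Z} = \{F\in C(Y, \C^{N})\mid F(Z)\subset\C\xi\}\subset C(Y)\otimes\C^{N}.
\end{equation*}
This is the algebra of continuous functions on the space obtained from $Y\times\{1, \dots, N\}$ by identifying the $N$ copies of each point of $Z$. The map $\widetilde{\alpha} = \id\otimes\alpha_{N}$ restricts to an action of $S_{N}^{+}$ on $A_{Y, Z}$. Following \cite{ftw23}, an action equivariantly isomorphic to one of these is said to be \emph{of Huang type}. Trivial actions correspond to $Z = Y$.

\begin{thm}\label{thm:main}
For $N\geqslant 4$, every action of $S_{N}^{+}$ on a compact Hausdorff space $X$ is of Huang type.
\end{thm}

\begin{proof}
Take $Y = Y_{1}$ and $Z$ as in the previous subsection, and consider the continuous map
\begin{equation*}
q : Y\times\{1, \dots, N\}\to X, \qquad q(y, m) = y\cdot\tau_{m}.
\end{equation*}
It sends the $m$-th copy of $Y$ bijectively onto $Y_{m}$, and $q(z, m) = z$ for $z\in Z$. By Lemma~\ref{lem:cover}, it is onto and identifies nothing but the $N$ copies of each point of $Z$. A continuous surjection between compact Hausdorff spaces is a quotient map, so $\Phi : h\mapsto h\circ q$ is a $*$-isomorphism from $C(X)$ onto $A_{Y, Z}$.

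Let $f\in\F$. By \eqref{eq:permute} and the definition of $Y_{1}$, the number $f_{j}(q(y, m)) = f_{\tau_{m}(j)}(y)$ equals $f_{1}(y)$ if $j = m$ and $f_{2}(y)$ otherwise. In other words,
\begin{equation*}
\Phi(f_{j}) = f_{2}|_{Y}\otimes\xi + (f_{1} - f_{2})|_{Y}\otimes e_{j}.
\end{equation*}
Using $\alpha_{N}(\xi) = \xi\otimes 1$ and $\sum_{i}p_{ij} = 1$, we obtain
\begin{equation*}
\widetilde{\alpha}(\Phi(f_{j})) = \sum_{i=1}^{N}\Phi(f_{i})\otimes p_{ij} = (\Phi\otimes\id)(\alpha(f_{j})).
\end{equation*}
The functions $f_{j}$, for $f\in\F$, span a dense subspace of $C(X)$, hence $\Phi$ is equivariant.
\end{proof}

We also recover the classification of ergodic actions \cite[Thm 3.9]{ftw23}.

\begin{cor}
For $N\geqslant 4$, the only ergodic actions of $S_{N}^{+}$ on compact Hausdorff spaces are, up to isomorphism, the trivial action on one point and the standard action on $N$ points.
\end{cor}

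\begin{proof}
The elements of $C(Y)\otimes\xi\subset A_{Y, Z}$ are fixed, so ergodicity forces $Y$ to be a point. The two actions correspond to $Z = Y$ and $Z = \emptyset$.
\end{proof}

\begin{rem}
The hypothesis $N\geqslant 4$, on which the proof in \cite{ftw23} also relies, is necessary. Indeed, $S_{3}^{+} = S_{3}$ acts on itself with an orbit of size $6$, and $S_{2}^{+} = S_{2}$ acts freely on the circle, whereas a space with an action of Huang type and no fixed point is disconnected.
\end{rem}

\section{A further example}\label{sec:further}

The only feature of the representation theory of $S_{N}^{+}$ used in Proposition~\ref{prop:spectrum} is Lemma~\ref{lem:weights}. To illustrate this, we give a new proof of \cite[Thm 5.1]{ftw23}. We do not revisit the other easy quantum groups treated in \cite[Sec 5]{ftw23}.

The algebra $C(O_{N}^{+})$ is the universal unital C*-algebra generated by the self-adjoint entries of a unitary $N\times N$ matrix $u$, which is a representation \cite{wang95}. By \cite{banica96}, for $N\geqslant 2$ the irreducible representations form a sequence $(u_{n})_{n\geqslant 0}$ with $u_{0}$ trivial, $u_{1} = u$ and $u_{1}\otimes u_{n}\cong u_{n-1}\oplus u_{n+1}$ for $n\geqslant 1$.

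\begin{thm}
For $N\geqslant 3$, every action of $O_{N}^{+}$ on a compact Hausdorff space is trivial.
\end{thm}

\begin{proof}
For a real orthogonal matrix $R$, the assignment $u\mapsto R\diag(s, t, 1, \dots, 1)R^{-1}$ defines a morphism of Hopf algebras $\O(O_{N}^{+})\to\C[\Gamma]$, hence a notion of weight. The images $x_{n}$ of the characters of the $u_{n}$ satisfy $x_{0} = 1$, $x_{1} = w_{1} + N-2$ and $x_{n+1} = x_{1}x_{n} - x_{n-1}$, so that
\begin{equation*}
x_{n} = w_{n} + n(N-2)w_{n-1} + (\text{terms of length at most } n-2).
\end{equation*}
Lemma~\ref{lem:weights} thus holds for $u_{n}$, and the proof of Proposition~\ref{prop:spectrum} shows that the spectrum is contained in $\{u_{0}, u_{1}\}$.

Let $T : \C^{N}\to\B$ be equivariant for $u_{1}$ and let $\eta, \zeta\in\mathbb{R}^{N}$ be orthonormal. If $R$ has $\eta$ and $\zeta$ as its first two columns, then $T(\eta)$ and $T(\zeta)$ have weights $s$ and $t$, so $T(\eta)T(\zeta) = 0$ by \eqref{eq:commute}. The same identity for the pair $(\eta\pm\zeta)/\sqrt{2}$ reads $T(\eta)^{2} = T(\zeta)^{2}$. Therefore $T(\eta)^{4} = T(\eta)^{2}T(\zeta)^{2} = 0$, and $T = 0$. All the elements of the dense subalgebra $\B$ are then fixed.
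\end{proof}

\end{document}
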